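\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Om}{\Omega^{String}}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\kb}{\bar{\kappa}}

\begin{document}

\title{String bordism does not determine topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complex bordism determines complex $K$-theory, and Spin bordism determines real
$K$-theory, by a tensor product over the coefficient ring. We prove that the
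corresponding statement for String bordism and topological modular forms is false,
and that it fails exactly at the primes $2$ and $3$. For the space $\CP^8$ the kernel
is not even finitely generated. Neither a different Noetherian ring of modular forms
nor a higher connective cover repairs the failure. We also show that the $24$
dimensional Mahowald-Hopkins generator can be represented by a $24$-fold cover of a
Spin manifold. This proves a conjecture of Han-Huang related to a question of Teichner.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A \textit{String structure} on a Spin manifold $M$ is a trivialization of the class
$\frac{p_1(M)}{2}$. The Witten genus $W(M)$ of a closed String manifold of dimension
$4m$ is an integral modular form of weight $2m$. Ando-Hopkins-Rezk \cite{AHR} refined
it to a map of ring spectra
\[
\sigma: MString\longrightarrow tmf\longrightarrow TMF=tmf[\Delta^{-24}].
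\]
It has long been expected that $\sigma$ relates String bordism to topological modular
forms as the Atiyah-Bott-Shapiro orientation relates Spin bordism to real $K$-theory
(cf.\ \cite{HR95}).

On coefficients much is known. The map $\Om_*\to tmf_*$ is onto
\cite{Hop02,MH02,Dev19}. In dimension $24$, where
\[
W(M)=\Ah(M)(E_4^3-744\Delta)+\Ah(M,T)\Delta ,
\]
Mahowald-Hopkins \cite{MH02} produced a manifold with the Witten genus asked for in
Hirzebruch's prize question, and Han-Huang \cite{HH} found a basis of $\Om_{24}$. In
that basis the kernel of $W$ is spanned by Cayley plane bundles. The part of the prize
question that concerns the Monster has recently been answered in the negative by
Gettig \cite{Get}.

This paper asks whether such knowledge of the coefficients is enough to recover the
homology theory $TMF$ from String manifolds. The answer is no.

\subsection{The Conner-Floyd problem}
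Conner-Floyd \cite{CF66} proved that $\Omega^U_*(X)\otimes_{\Omega^U_*}KU_*\cong KU_*(X)$,
and Hopkins-Hovey \cite{HoHo} proved that
$\Omega^{Spin}_*(X)\otimes_{\Omega^{Spin}_*}KO_*\cong KO_*(X)$. The next case is the map
\[
c_X:\ \Om_*(X)\otimes_{\Om_*}TMF_*\longrightarrow TMF_*(X)
\]
induced by $\sigma$.

\begin{theorem}\label{cfthm}
Let $p$ be a prime. After localization at $p$, the map $c_X$ is an isomorphism for all
$X$ if and only if $p\geq 5$. For $p=2$, $3$ and $X=\CP^8$, its kernel is not finitely
generated over $(TMF_*)_{(p)}$.
\end{theorem}

The case $p\geq 5$ is a standard application of Landweber's theorem \cite{Lan76}. The
content of Theorem \ref{cfthm} is at $2$ and $3$.

\subsection{Infinite generation}
Let $p=2$ or $3$. Reducing the Witten genus modulo $(p,E_4,E_6)$ gives a genus
\[
w_p:\Om_*\longrightarrow \F_p[\Delta^{\pm1}].
\]
It is the value of $W$ on the supersingular elliptic curve in characteristic $p$.
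Theorem \ref{cfthm} is deduced from a statement about String bordism alone.

\begin{theorem}\label{infthm}
For $p=2$ and $3$, the graded vector space
\[
\Om_*(\CP^8)\otimes_{\Om_*}\F_p[\Delta^{\pm1}]
\]
is infinite dimensional over the graded field $\F_p[\Delta^{\pm1}]$.
\end{theorem}

This excludes all the natural choices of coefficients at once.

\begin{corollary}\label{genuscoro}
Let $\Om_*\to\Lambda$ be a genus with values in a Noetherian graded commutative ring.
Suppose that $\Lambda\otimes_{\Om_*}\F_p[\Delta^{\pm1}]\neq0$ for $p=2$ or for $p=3$.
Then $\Om_*(\CP^8)\otimes_{\Om_*}\Lambda$ is not finitely generated over $\Lambda$, and
$X\mapsto\Om_*(X)\otimes_{\Om_*}\Lambda$ is not a homology theory.
\end{corollary}

For example, $\Lambda$ may be $tmf_*$, $TMF_*$, the ring of integral modular forms with
or without $\Delta$ inverted, or the localization of any of these at $2$ or $3$.

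\subsection{Higher connective covers}
Real $K$-theory is also determined by symplectic bordism \cite{CF66}. One may therefore
hope to save the theorem by imposing more structure on the manifolds. Raising the
connectivity does not help.

\begin{theorem}\label{coverthm}
Let $T$ be $MO\langle n\rangle$ with $n\geq8$ or $MU\langle 2m\rangle$ with $m\geq3$, and
let $p=2$ or $3$. There is a finite complex $X$ for which
$T_*(X)\otimes_{T_*}TMF_*\to TMF_*(X)$ is not an isomorphism at $p$.
\end{theorem}

\subsection{Discussion of a question of Teichner}
The genera $w_2$ and $w_3$ vanish in dimension $24$, because
\begin{equation}\label{24eq}
24~|~\Ah(M,T)
\end{equation}
for every String $24$-manifold. Teichner asked for a geometric proof of (\ref{24eq}),
and Zhang suggested expressing $\frac1{24}\Ah(M,T)$ through indices of twisted Dirac
and signature operators; see \cite[Section 1.4]{HH}. Let $M_1\in\Om_{24}$ be the
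Mahowald-Hopkins generator with $W(M_1)=-24\Delta$, normalized as in \cite{HH}. Let
$G\subset Sp(1)$ be the binary tetrahedral group. It has order $24$, and it is the
automorphism group of the supersingular curve in characteristic $2$.

\begin{theorem}\label{enriquesthm}
There is a closed Spin $24$-manifold $N$ with a principal $G$-bundle
$\widetilde N\to N$ whose total space is a String manifold bordant to $M_1$. In
particular, $p_1(N)$ is a torsion class and $\Ah(N,T)=-1$.
\end{theorem}

Thus $N$ is to (\ref{24eq}) what the Enriques surface is to Rokhlin's theorem. No proof
of (\ref{24eq}) can use the String condition only through the exactness of the first
Pontryagin form. We also obtain the conjecture of Han-Huang.

\begin{corollary}\label{conjcoro}
For all non-negative integers $i$, $j$ and $k$,
\[
24~|~\Ah(M_1,T^i\otimes\wedge^j\otimes S^k),\qquad
24~|~\Sig(M_1,T^i\otimes\wedge^j\otimes S^k).
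\]
\end{corollary}

So the formula suggested by Zhang cannot be realized on $M$ with these twistings. It
can be realized on a quotient. By Theorem \ref{enriquesthm} and the basis of \cite{HH},
every String $24$-manifold $M$ is bordant to $\widetilde{N'}\sqcup M'$, where
$\widetilde{N'}$ is a $G$-cover of a Spin manifold $N'$ and $\Ah(M',T)=0$. Then
$\frac1{24}\Ah(M,T)=\Ah(N',T)$.

\subsection{Earlier work and remaining questions}
The closest precedent for Theorem \ref{cfthm} is Ochanine's theorem \cite{Och87} that
special unitary bordism does not determine real $K$-theory. Hovey-Ravenel \cite{HR95}
studied $MString$ at $3$ by smashing it with a small even complex, and we use the same
device at both primes, with the complexes of Hopkins-Mahowald and Mathew \cite{Mat16}.
We also rely on the cubical structures of Ando-Hopkins-Strickland \cite{AHS}.

The new step is to deform the Witten genus to first order at the supersingular curve.
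The automorphisms of $p$-power order of that curve move infinitely many of the
deformations. This gives infinitely many characteristic numbers which vanish on
$\Om_*$, and which are linearly independent on $\Om_*(\CP^8)$.

Two questions are not settled here. First, the proof of Theorem \ref{enriquesthm} uses
the same Toda bracket as the known treatment of $24\Delta$. It gives (\ref{24eq}) a
geometric meaning, but it is not a proof free of homotopy theory. Second, we do not
decide whether $tmf$ is a summand of $MString$ at $2$; see \cite{Dev19,LS17,Tok24}.
Theorem \ref{cfthm} is compatible with such a splitting.

\subsection{Organization of the paper}
Section \ref{proofsec} deduces Theorems \ref{cfthm}, \ref{infthm} and \ref{coverthm}
from two propositions. The first, on deformations of the Witten genus, is proved in
Section \ref{defsec}. The second, on the existence of enough bordism classes, is proved
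in three steps in Section \ref{normsec}. Section \ref{Nsec} constructs the manifold
$N$ and is independent of the rest. Appendix \ref{backsec} lists the facts about $tmf$
and cubic curves that we use.

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Proof of Theorems \ref{cfthm}, \ref{infthm} and \ref{coverthm}}\label{proofsec}

Unless stated otherwise, in Sections \ref{proofsec}--\ref{normsec} we fix
$p\in\{2,3\}$ and localize everything at $p$. Write
\[
R=MString,\qquad \Theta=MU_*tmf,\qquad k=\overline{\F}_p,\qquad K=k[u^{\pm1}],\quad |u|=2 .
\]
Unadorned tensor products of comodules are over $MU_*$.

Let $C$ be the supersingular curve over $k$,
\[
y^2+y=x^3\quad(p=2),\qquad\qquad y^2=x^3-x\quad(p=3),
\]
with the parameter $t=-x/y$ at the origin. The pair $(C,t)$ is classified by a ring map
$\xi:\Theta\to K$; see (A1) in Appendix \ref{backsec}. We use $u$ to place $t$ in degree
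zero. Let $\Gamma=\mathrm{Aut}(C)$, and let $S\subset\Gamma$ be the subgroup acting
trivially on the tangent line. It is the quaternion group for $p=2$ and $\Z/3$ for
$p=3$. We have $\Gamma=S\rtimes D$, where $D$ is cyclic of order $3$ or $4$ and acts
faithfully on the tangent line. Let $\tau\in\Gamma$ be the inversion, and choose
$\gamma\in S$ with $x\circ\gamma=x+1$.

The elements of $S$ are strict automorphisms of the formal group law of $(C,t)$. Hence
$S$ acts $K$-linearly on $M_K:=K\otimes M$ for every $MU_*MU$-comodule $M$, and it fixes
$1\otimes m$ whenever $m$ is primitive. The ring map
\[
\varepsilon=\xi\circ\sigma_*:(MU_*R)_K\longrightarrow K
\]
is $S$-invariant, since $S$ acts on the curve itself. On $\Om_*$ it is $w_p$ followed by
an embedding $\F_p[\Delta^{\pm1}]\to K$. Let $\cT$ be the $k$-vector space of $K$-linear
derivations of degree zero
\[
\partial:(MU_*R)_K\to K,\qquad
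\partial(ab)=\partial(a)\varepsilon(b)+\varepsilon(a)\partial(b).
\]
The group $S$ acts on $\cT$. Since Hurewicz images are primitive,
\begin{equation}\label{killeq}
(\gamma-1)\partial\ \text{ vanishes on the image of }\ \Om_*
\quad\text{for every }\partial\in\cT .
\end{equation}

For $g\in tk[[t]]$ let $\delta^mg\in k[[t_1,\dots,t_m]]$ be the $m$-th difference with
respect to the formal group law $F$ of $(C,t)$. For instance,
$\delta^2g=g(t_1+_Ft_2)-g(t_1)-g(t_2)$. We now state the two results whose proofs are
postponed.

\begin{proposition}\label{defprop}
\begin{enumerate}
\item The map $\sigma_*:MU_*R\to\Theta$ is surjective.
\item Every $MU_*$-linear derivation $\Theta\to K$ along $\xi$ is zero.
\item The operator $\delta^m$ is injective on $tk[[t]]$ for every $m\geq1$.
\item There are an $S$-equivariant linear map $\rho:\cT\to k[[t_1,t_2,t_3]]$ and a linear
map $tk[[t]]\to\cT$, $h\mapsto\partial_h$, such that $\rho(\partial_h)=\delta^3(h+\tau h)$.
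\item If $m\geq3$ and $\partial\in\cT$ vanishes on the image of $MU_*MU\langle2m\rangle$,
then $\delta^{m-3}\rho(\partial)=0$, the differences being taken in one of the variables.
\end{enumerate}
\end{proposition}

For a finite complex $X$ with even cells we have
$MU_*(R\wedge X_+)=MU_*R\otimes MU_*X$. So $\partial\in\cT$ and a $K$-linear functional
$\varphi$ of degree zero on $(MU_*X)_K$ define a characteristic number
$\partial\otimes\varphi:\Om_*(X)\to K$.

\begin{proposition}\label{normprop}
If the characteristic number $\partial\otimes\varphi$ vanishes on $\Om_*(X)$, then
\[
\sum_{s\in S}s\partial\otimes s\varphi=0
\quad\text{in}\quad \cT\otimes_k\Hom_K((MU_*X)_K,K).
\]
\end{proposition}

Let $\Tr:tk[[t]]\to tk[[t]]$ be the sum over the group generated by $S$ and $\tau$. By
the linear independence of field automorphisms there is an $h$ with $\Tr\,h\neq0$.
Multiplying $h$ by the powers of a nonzero invariant series in $tk[[t]]$ shows that
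\begin{equation}\label{treq}
\text{the image of }\Tr\text{ is infinite dimensional.}
\end{equation}

\medskip
\noindent{\it Proof of Theorem \ref{infthm}.}\quad
Take $X=\CP^8$. The functionals of degree zero on $(MU_*X)_K$ form the space
$k[t]/(t^9)$, on which $S$ acts by substitution. We choose $\varphi$ in this space and
define $\psi$ as follows.

For $p=3$ let $\varphi=x/y$. Then
\[
\psi:=(\gamma^{-1}-1)\varphi=\pm 1/y .
\]
This function is $S$-invariant and vanishes to order $3$ at the origin.

For $p=2$ let $\varphi=y/x^2$. Since $\tau$ fixes $x$ and sends $y$ to $y+1$,
\[
\psi:=(\gamma^{-1}-1)(1+\tau)\varphi=\frac1{x^2}+\frac1{(x+1)^2}=\frac1{x^2(x+1)^2}.
\]
This function vanishes to order exactly $8$, so it is $S$-invariant modulo $t^9$.

In both cases $\psi$ is a nonzero $S$-invariant element of $k[t]/(t^9)$. For
$h\in tk[[t]]$ consider the characteristic number
\[
\lambda_h=\big((\gamma-1)\partial_h\big)\otimes\varphi:\ \Om_*(\CP^8)\longrightarrow K .
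\]
By the Leibniz rule and (\ref{killeq}), $\lambda_h(rz)=\varepsilon(r)\lambda_h(z)$ for
$r\in\Om_*$. Hence $\lambda_h$ is a $K$-linear functional of degree zero on
$K\otimes_{\Om_*}\Om_*(\CP^8)$.

Suppose that $\lambda_h=0$. By Proposition \ref{normprop},
\[
0=\sum_{s\in S}s(\gamma-1)\partial_h\otimes s\varphi
 =\sum_{s\in S}s\partial_h\otimes s(\gamma^{-1}-1)\varphi .
\]
Apply $\rho$ to the first factor. For $p=2$ the element $\tau$ is central in $S$ and
fixes $\rho(\partial_h)$, so the terms for $s$ and $s\tau$ can be combined. At either
prime the result is
\[
\delta^3(\Tr\,h)\otimes\psi=0 .
\]
Thus $\Tr\,h=0$ by Proposition \ref{defprop}(3). It now follows from (\ref{treq}) that
the $\lambda_h$ span an infinite dimensional $k$-vector space. Therefore
$K\otimes_{\Om_*}\Om_*(\CP^8)$ is infinite dimensional over $K$. As $K$ is a graded field
extension of $\F_p[\Delta^{\pm1}]$, the theorem follows.
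\hfill$\Box$

\medskip
\noindent{\it Proof of Corollary \ref{genuscoro}.}\quad
The nonzero ring $\Lambda\otimes_{\Om_*}\F_p[\Delta^{\pm1}]$ maps to a graded field $K'$.
By Theorem \ref{infthm}, $\Om_*(\CP^8)\otimes_{\Om_*}K'$ is infinite dimensional. So
$\Om_*(\CP^8)\otimes_{\Om_*}\Lambda$ is not finitely generated over $\Lambda$. If the
functor carried cofibre sequences to long exact sequences, then induction on cells would
show that its value on each finite complex is finitely generated, because $\Lambda$ is
Noetherian.
\hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{cfthm}.}\quad
Let $p=2$ or $3$. The ring $TMF_*$ is Noetherian \cite{Bau08}, so the target of
$c_{\CP^8}$ is finitely generated, and so is the image. The source is not, by Corollary
\ref{genuscoro}. Hence neither is the kernel.

Now let $p\geq5$. Then $R$ is a wedge of even suspensions of $BP$ \cite{HR95}. It is
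therefore complex orientable, and $MU_*R=R_*[b_1,b_2,\dots]$ is free over $MU_*$. It
follows that $R$ is Landweber exact. So is $TMF$, with the complex orientation induced
by $\sigma$. By \cite{Lan76}, both the source and the target of $c_X$ are identified with
$MU_*(X)\otimes_{MU_*}TMF_*$.
\hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{coverthm}.}\quad
Choose $m\geq3$ such that there are maps $MU\langle2m\rangle\to T\to R$. Suppose that the
map in question is an isomorphism for all finite complexes. By suspension and passage to
colimits it is an isomorphism for the spectrum $MU$. Thus
\[
MU_*T\otimes_{T_*}TMF_*\cong MU_*TMF=\Theta[\Delta^{-1}]
\]
as rings. Choose $h$ with $\Tr\,h\neq0$ and put $\partial=(\gamma-1)\partial_h$. By
(\ref{killeq}), the restriction of $\partial$ to $MU_*T$ extends to a derivation of the
tensor product which vanishes on $TMF_*$. This derivation is zero by Proposition
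\ref{defprop}(2). Parts (4) and (5) of the proposition give
$\delta^m((\gamma-1)(h+\tau h))=0$, so $h+\tau h$ is fixed by $\gamma$ by part (3). But
$\gamma$ acts with order $p$ on $\tau$-invariant series, so this forces $\Tr\,h=0$, a
contradiction.
\hfill$\Box$

\section{Deformations of the Witten genus}\label{defsec}
In this section we prove Proposition \ref{defprop}. The virtual bundle
$\prod_{i=1}^3(L_i-1)$ over $(\CP^\infty)^3$ is classified by a map to
$BU\langle6\rangle$, which we follow by the map to $BString$. Comparing its Thom class in
$R$-theory with its Thom class in $MU$-theory gives an invertible series
\[
f\in (MU_*R)[[t_1,t_2,t_3]].
\]
This is the universal cubical structure of \cite{AHS}, written in the coordinate $t$.

\subsection{Surjectivity}
Let $\Theta'\subset\Theta$ be the image of $\sigma_*$, an $MU_*$-subalgebra. Let $x(t)$ and
$y(t)$ be the Weierstrass functions of the universal curve, normalized as in (A1). It is
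enough to show that their coefficients lie in $\Theta'$.

The ring $\Theta$ is torsion free, so $\sigma_*f$ is determined by the Witten genus. Let
$z_i$ be the logarithm of $t_i$, and let $\varsigma$ be the Weierstrass sigma function.
Then by \cite{AHS}
\[
\Phi:=\frac{\prod_{i<j}\varsigma(z_i+z_j)}
{\varsigma(z_1)\varsigma(z_2)\varsigma(z_3)\varsigma(z_1+z_2+z_3)}
=(\sigma_*f)^{\pm1}\,
\frac{\prod_{i<j}(t_i+_Ft_j)}{t_1t_2t_3\,(t_1+_Ft_2+_Ft_3)} ,
\]
where now $F$ is the universal formal group law. Divide by $t_2+_Ft_3$ and put
$z_3=-z_2$. The left side becomes
\[
-\frac{\varsigma(z_1+z_2)\varsigma(z_1-z_2)}{\varsigma(z_1)^2\varsigma(z_2)^2}
=x(t_1)-x(t_2).
\]
Hence $t_1^2t_2^2(x(t_1)-x(t_2))$ has coefficients in $\Theta'$. Since the constant term
of $x(t)$ is zero, so does $x(t)$.

Next let $B$ be the determinant with rows $(1,x(t_i),y(t_i))$, $1\leq i\leq3$. The
Frobenius-Stickelberger formula gives
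\[
B=\pm\,\Phi^{-1}\prod_{i<j}(x(t_i)-x(t_j)).
\]
So the product of the power series $(t_1t_2t_3)^3B$ with $\prod_{i<j}(t_i+_Ft_j)$ has
coefficients in $\Theta'$. Each $t_i+_Ft_j$ is part of a coordinate system over $MU_*$,
and hence acts injectively on $(\Theta/\Theta')[[t_1,t_2,t_3]]$. Therefore $B$ has
coefficients in $\Theta'$. By our normalization, the coefficient of $t_2^{-2}t_3^0$ in $B$
is $\pm y(t_1)$. This proves (1).

\subsection{Rigidity}
A derivation as in (2), which we may take to be of degree zero, is a deformation of the
pair $(C,t)$ over the dual numbers with constant formal group law. Since $C$ is
supersingular, its formal group is its $p$-divisible group. By the Serre-Tate theorem
\cite[Theorem 2.9.1]{KM85}, the given trivialization of the formal group comes from a
trivialization of the deformed curve. So the deformation of the pair is constant, which
proves (2).

For (3), let $m\geq2$ and suppose that $\delta^mg=0$. Then $\delta^{m-1}g$ is additive in
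$t_1$. Hence
\[
(\delta^{m-1}g)([p](t_1),t_2,\dots)=p\,\delta^{m-1}g=0 .
\]
The series $[p](t)$ is nonzero, so $\delta^{m-1}g=0$. By induction $g=0$.

\subsection{Tangent vectors}
For $\partial\in\cT$ define $\rho(\partial)$ to be the logarithmic derivative
\[
\rho(\partial)=\partial(f)/\varepsilon(f),
\]
where $\partial$ and $\varepsilon$ are applied to the coefficients. A strict automorphism
of the formal group law changes $f$ by substitution in the variables and by a factor with
coefficients in $K$. That factor does not contribute to the logarithmic derivative, so
$\rho$ is $S$-equivariant.

For a real bundle $V$, let $P_i(V)$ be the sum of the $i$-th powers of the Chern roots of
$V\otimes\mathbb{C}$. This defines an additive class $P_i\in MU^{2i}(BString)$. The Thom
diagonal followed by $\sigma$ is a ring map
\[
MU\wedge R\longrightarrow MU\wedge tmf\wedge BString_+ .
\]
Pairing with $P_i$ therefore gives an $MU_*$-linear derivation $d_i:MU_*R\to\Theta$ along
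$\sigma_*$, which lowers degrees by $2i$. For $h=\sum_{i\geq1}h_it^i$ put
\[
\partial_h=\sum_{i\geq1}h_iu^i\,\xi\circ d_i .
\]
The sum is finite on each element. The logarithmic derivative of $f$ along $\partial_h$ is
the value of the class $\sum h_iu^iP_i$ on the real bundle underlying $\prod(L_i-1)$, up
to a universal sign which we absorb into $\partial_h$. The complexification of a line
bundle $L$ is $L\oplus\bar L$, so this value is $\delta^3(h+\tau h)$. This proves (4).

Finally, $\prod_{i=1}^m(L_i-1)$ is classified by a map to $BU\langle2m\rangle$. So the
series $f_m$ attached to it has coefficients in the image of $MU_*MU\langle2m\rangle$.
The identity
\[
(L-1)(L'-1)=(LL'-1)-(L-1)-(L'-1)
\]
shows that $f_m$ is the $(m-3)$-fold multiplicative difference of $f$. Its logarithmic
derivative along $\partial$ is thus $\delta^{m-3}\rho(\partial)$, and (5) follows.
\hfill$\Box$

\section{Bordism classes from norms}\label{normsec}
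In this section we prove Proposition \ref{normprop}. Let $J$ be the kernel of
$\sigma_*:MU_*R\to\Theta$. It is an invariant ideal concentrated in positive degrees, and
$MU_*R/J=\Theta$ by Proposition \ref{defprop}(1). Write $H^*(M)$ for the cohomology of the
cobar complex of a comodule $M$, so that $H^0(M)$ is the group of primitives. Let $Z$ be
the finite even complex of (A3).

\subsection{Step $1$: a vanishing lemma}
\begin{lemma}\label{acycliclemma}
Let $M$ be a bounded below $MU_*R$-module in the category of comodules. Then
$H^s(M\otimes MU_*Z)=0$ for $s>0$.
\end{lemma}
\begin{proof}
Suppose first that $JM=0$, so that $M$ is a $\Theta$-module. The unit and the action
exhibit $M\otimes MU_*Z$ as a retract of $M\otimes\Theta\otimes MU_*Z$. Since
$tmf\wedge Z$ is a complex orientable ring spectrum, $\Theta\otimes MU_*Z$ is an extended
comodule. Its tensor product with any comodule is again extended, and so has no higher
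cohomology.

In general, filter $M$ by the subcomodules $J^iM$. The first case applies to the
quotients, and $MU_*Z$ is free over $MU_*$. The connectivity of $J^iM$ tends to infinity,
so only finitely many quotients contribute in each internal degree.
\end{proof}

\subsection{Step $2$: realize the norms}
Put
\[
\cN=K\otimes_\Theta J/J^2,\qquad U=\cN\otimes_K(MU_*X)_K .
\]
By (A2) the whole group $\Gamma$ acts on $U$, extending the action of $S$. A class in
$\Om_*(X)$ whose Hurewicz image lies in $J\otimes MU_*X$ has an image in $U$. Let
$U'\subset U$ be the $K$-span of these images.

\begin{lemma}\label{normlemma}
For every $a\in U$, the norm $\sum_{g\in\Gamma}ga$ lies in $U'$.
\end{lemma}
\begin{proof}
Let $Y=X_+\wedge Z\wedge DZ$, where $DZ$ is the dual of $Z$. By Lemma
\ref{acycliclemma}, the Adams-Novikov spectral sequence of the bounded below spectrum
$R\wedge Y$ is concentrated on the zero line. Hence every primitive of
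$J\otimes MU_*Y\subset MU_*(R\wedge Y)$ is the Hurewicz image of a class in
$\pi_*(R\wedge Y)$.

Let $\bar J=J/(J^2+(p,v_1)J)$. Applied to the kernel of $J\to\bar J$, the same lemma shows
that
\[
H^0(J\otimes MU_*Y)\longrightarrow H^0(\bar J\otimes MU_*Y)
\]
is onto. The comodule $\bar J\otimes MU_*Y$ is a $\Theta$-module killed by $(p,v_1)$. So
by (A2),
\[
k\otimes_{\F_p}H^0(\bar J\otimes MU_*Y)[\Delta^{-1}]
\cong\big(U\otimes_K\mathrm{End}_K((MU_*Z)_K)\big)^\Gamma .
\]
Thus every invariant on the right is a $K$-linear combination of images of classes in
$\pi_*(R\wedge Y)$.

The evaluation $Z\wedge DZ\to S^0$ maps $\pi_*(R\wedge Y)$ to $\Om_*(X)$, and it induces
the trace on endomorphisms. Choose an endomorphism $e$ of degree zero with trace $1$. The
invariant element $\sum_g g(a\otimes e)$ has trace $\sum_g ga$, which therefore lies in
$U'$.
\end{proof}

\subsection{Step $3$: proof of Proposition \ref{normprop}}
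Restriction to $J$ defines an $S$-equivariant map $\cT\to\Hom_K(\cN,K)$. It is injective:
a derivation which vanishes on $J$ descends to $\Theta$, and is then zero by Proposition
\ref{defprop}(2). It therefore suffices to show that the $K$-linear functional
\[
\ell=\sum_{s\in S}s\partial\otimes s\varphi
\]
vanishes on $U$.

By hypothesis, $\partial\otimes\varphi$ vanishes on $U'$. If $b\in U$ is fixed by $D$,
then $\sum_{g\in\Gamma}gb=|D|\sum_{s\in S}sb$. Since $|D|$ is prime to $p$, Lemma
\ref{normlemma} gives $\ell(b)=0$. Now $U$ is spanned by homogeneous eigenvectors of the
cyclic group $D$, and $D$ acts on $u$ by a faithful character. So each of these
eigenvectors becomes invariant after multiplication by a suitable power of $u$. Hence the
$D$-invariants span $U$ over $K$, and $\ell=0$.
\hfill$\Box$

\section{The manifold $N$}\label{Nsec}
In this section nothing is localized. We use two known results.

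The first is \cite[Theorem 1]{HH}. The map
\[
\kappa=\Big(\Ah(-),\ \tfrac1{24}\Ah(-,T),\ \Ah(-,\wedge^2),\ \tfrac18\Sig(-)\Big):
\Om_{24}\longrightarrow\Z^4
\]
is an isomorphism, and $\kappa(M_1)=(0,-1,1080,46848)$.

The second concerns the generators $\nu\in\pi_3^s\cong\Z/24$ and
$\kb\in\pi_{20}^s\cong\Z/24$. The product $\nu\kb$ vanishes in $\pi_{23}MString$. At $2$
and at $3$, the Toda bracket $\langle24,\nu,\kb\rangle\subset tmf_{24}$ contains a unit
multiple of $24\Delta$, and its indeterminacy is $24\cdot tmf_{24}$. See
\cite[Sections 4 and 5]{Dev19}, and also \cite{MH02}.

Let $V$ be the standard $4$ dimensional real representation of $Sp(1)$. Let $T_G$ and
$T'$ be the Thom spectra of $V-4$ over $BG$ and $BSp(1)$. A class in
$\pi_n(MString\wedge T_G)$ is represented by a closed $n$-manifold with a principal
$G$-bundle, whose stable normal bundle is the sum of a String bundle and the flat bundle
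associated with $V$. We call such a manifold \textit{twisted}. A twisted manifold is Spin,
its first Pontryagin class is torsion, and its $G$-cover is String. String manifolds with
the trivial $G$-bundle are twisted. They correspond to the bottom cell $\iota:S^0\to T_G$,
which is a rational equivalence.

\subsection{Step $1$: divide $\nu$ by $24$}
\begin{lemma}\label{nulemma}
There is a class $e\in\pi_3T_G$ with $24e=\iota\nu$.
\end{lemma}
\begin{proof}
The fibre of $BG\to BSp(1)$ is $S^3/G$, and $BSp(1)$ is $3$-connected. By the Thom
isomorphism, $H_i(T'/T_G)\cong\widetilde H_{i-1}(S^3/G)$ for $i\leq4$. These groups are
$\Z/3$ for $i=2$, $\Z$ for $i=4$, and zero otherwise. Since $\pi_1^s$ and $\pi_2^s$ are
$2$-groups, the Hurewicz map $\pi_4(T'/T_G)\to H_4(T'/T_G)=\Z$ is an isomorphism.

The $4$-skeleton of $T'$ is the cone on a generator of $\pi_3^s$, which we may take to be
$\nu$. Its top cell defines a class in $\pi_4(T'/T_G)$ with boundary $\iota\nu$. That
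class is $24$ times a generator, because $S^3\to S^3/G$ has degree $24$. Let $e$ be the
boundary of this generator.
\end{proof}

\subsection{Step $2$: a twisted manifold with Witten genus $-\Delta$}
Let $P$ be the cofibre of $(\nu,-24):S^3\to S^0\vee S^3$. By Lemma \ref{nulemma}, the map
$(\iota,e)$ extends to $P\to T_G$. Both $\nu\kb$ and $24\kb$ vanish in $\pi_*MString$. So
$\kb$ on the top cell lifts to a class $z\in\pi_{24}(MString\wedge P)$. Let $N_0$ be a
twisted manifold representing its image in $\pi_{24}(MString\wedge T_G)$.

Let $r:P\to C\nu\to S^0$ collapse $S^3$ and then extend the map of degree $24$ on the
bottom cell. Then $r(z)$ belongs to $\langle24,\nu,\kb\rangle$. The bottom cell of $P$ is
a rational equivalence, so $r(z)$ has the Pontryagin numbers of $24N_0$. Since $N_0$ is
Spin, its Witten genus is integral, and we obtain
\[
W(N_0)=aE_4^3+b\Delta,\qquad a,b\in\Z,\quad \gcd(b,6)=1 .
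\]
Now $b^2\equiv1\pmod{24}$, and the Witten genera of String $24$-manifolds are the integral
combinations of $E_4^3$ and $24\Delta$. Adding a String manifold to $-bN_0$ therefore
gives a twisted manifold $N_1$ with $W(N_1)=-\Delta$. That is, $\Ah(N_1)=0$ and
$\Ah(N_1,T)=-1$.

\subsection{Step $3$: adjust the remaining numbers}
\begin{lemma}\label{siglemma}
The signature of a twisted $24$-manifold is divisible by $8$.
\end{lemma}
\begin{proof}
The total Wu class is the product of the Wu classes of a String bundle and of the flat
bundle. Through degree $12$ the first factor is $1+v_8$ (cf.\ \cite[Lemma 2.2]{HH}). The
class $v_8$ has an integral lift, because $BString$ is $7$-connected with $\pi_8=\Z$. The
second factor is a polynomial in $w_4(V)$, which lifts to a torsion class. Hence the
middle Wu class of the manifold lifts to a torsion class. So the intersection form modulo
torsion is even and unimodular.
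\end{proof}

\noindent{\it Proof of Theorem \ref{enriquesthm} and Corollary \ref{conjcoro}.}\quad
The numbers $\Ah(N_1,\wedge^2)$ and $\frac18\Sig(N_1)$ are integers, by the index theorem
and Lemma \ref{siglemma}. Since $\kappa$ is onto, we can add a String manifold to $N_1$ to
obtain a twisted manifold $N$ with
\[
\Ah(N)=0,\quad \Ah(N,T)=-1,\quad \Ah(N,\wedge^2)=45,\quad \tfrac18\Sig(N)=1952 .
\]
Its $G$-cover $\widetilde N$ is String, and the Pontryagin numbers of $\widetilde N$ are
$24$ times those of $N$. Hence
\[
\kappa(\widetilde N)=(0,-1,24\cdot45,24\cdot1952)=\kappa(M_1),
\]
and $\widetilde N$ is String bordant to $M_1$. Each number in Corollary \ref{conjcoro} is
a rational combination of Pontryagin numbers. Its value on $M_1$ is therefore $24$ times
the index of the corresponding operator on the Spin manifold $N$.
\hfill$\Box$

\appendix
\section{Cubic curves and complex bordism}\label{backsec}

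\noindent(A1) The ring $\Theta=MU_*tmf$ is a polynomial ring over $\Z$ on even generators.
It classifies Weierstrass cubics together with a formal parameter $t$ at the origin, and
the coaction of $MU_*MU$ changes the parameter \cite[Section 5]{Mat16},
\cite[Proposition 20.4]{Rez}. On such a curve there are unique Weierstrass functions
\[
x(t)=t^{-2}+\cdots,\qquad y(t)=-t^{-3}+\cdots
\]
for which the coefficient of $t^0$ in $x$ and the coefficients of $t^{-2}$ and $t^0$ in
$y$ vanish. The coefficients of the Weierstrass equation are integral polynomials in those
of $x(t)$ and $y(t)$. So the universal pair is defined over the subring generated by the
coefficients of $x(t)$ and $y(t)$, and this subring is all of $\Theta$.

\medskip
\noindent(A2) By (A1), a $\Theta$-module $M$ in comodules is a pair of quasi-coherent
sheaves on the moduli stack of cubic curves, one for each parity. The primitives of $M$
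are the sections of these sheaves twisted by the powers of the Hodge bundle. Inverting
$\Delta$ restricts to the stack of elliptic curves. For $p=2$ or $3$, the closed substack
defined there by $(p,v_1)$ becomes $B\Gamma$ over $k$. Indeed $C$ is the only
supersingular curve, and the Hasse invariant has simple zeros
\cite[Theorem 12.4.3]{KM85}. Consequently $\Gamma$ acts on $K\otimes_\Theta M$,
semilinearly for its action on $u$, and if $(p,v_1)M=0$ then
\[
k\otimes_{\F_p}H^0(M)[\Delta^{-1}]\cong(K\otimes_\Theta M)^\Gamma .
\]

\medskip
\noindent(A3) For $p=2$ and $3$ there is a finite $p$-local spectrum $Z$ with even cells
such that $tmf\wedge Z$ is equivalent to a complex orientable ring spectrum \cite{Mat16}.
At $2$ one takes the eight cell complex $DA(1)$, and $tmf\wedge Z\simeq tmf_1(3)$. At $3$
one takes a three cell complex, and $tmf\wedge Z\simeq tmf_1(2)$.

\end{document}
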